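\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BH}{\mathsf B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\wk}{\mathsf w}
\newcommand{\unif}{\mathsf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Inf}{\operatorname{Inf}^{(1)}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
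\allowdisplaybreaks[2]
\title[A fourth-root Bohnenblust--Hille bound on the cube]{A fourth-root bound
for Bohnenblust--Hille constants on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohnenblust--Hille inequality, Hamming cube, Walsh polynomials,
random restrictions, entropy}
\begin{document}
\begin{abstract}
We show that the Bohnenblust--Hille constants of the Hamming cube are at most
$m^{1/4+o(1)}$ in degree $m$. That is, for every $\eps>0$ and every
$f:\{-1,1\}^n\to\mathbb C$ of degree at most $m$,
\[
\Bigl(\sum_{|S|\le m}|\widehat f(S)|^{2m/(m+1)}\Bigr)^{(m+1)/(2m)}
\le C_\eps m^{1/4+\eps}\|f\|_\infty,
\]
with $C_\eps$ independent of $m$ and $n$. The best exponent in the literature
is $5/2$. The inequality also holds with the constant
$C_\eps m^\eps\sqrt{\log(en/m)}$. We do not know whether $1/4$ can be replaced
by $0$ uniformly in $n$.
\end{abstract}
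\maketitle

\section{Introduction and main results}

We give the cube $Q_n=\{-1,1\}^n$ the uniform probability measure and expand
functions on it in the Walsh basis,
\[
f(x)=\sum_{S\subseteq[n]}\widehat f(S)x^S,\qquad x^S=\prod_{j\in S}x_j.
\]
The degree of $f$ is the largest size of a set $S$ with $\widehat f(S)\ne0$.
Put $q_r=2r/(r+1)$. This paper concerns the smallest number $\BH_m$ such that
\begin{equation}\label{eq:BH}
\Bigl(\sum_{|S|\le m}|\widehat f(S)|^{q_m}\Bigr)^{1/q_m}\le\BH_m\|f\|_\infty
\end{equation}
for all $n$ and all $f:Q_n\to\mathbb C$ of degree at most $m$.

Inequalities of this type originate in the work of Bohnenblust and Hille on
Dirichlet series \cite{BH31}. Constants of size $\exp(O(\sqrt{m\log m}))$ were
obtained on the polydisc by Bayart, Pellegrino, and Seoane-Sep\'ulveda
\cite{BPS14}, and on the cube by Defant, Masty\l o, and P\'erez \cite{DMP19}.
The size of $\BH_m$ matters for learning low-degree functions \cite{EI22} and
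for questions about Fourier entropy \cite{ACKSW}.

Pellegrino and Teixeira \cite{PT26} proved that the polydisc constants grow
polynomially, and Ivanisvili \cite{Iv26} carried their method to the cube,
obtaining $\BH_m\le Cm^{27}$. Slote, Tseng, and Volberg \cite{STV26} lowered the
exponent to $2.943$, and Barbosa, N\'u\~nez-Alarc\'on, Pellegrino, and Raposo
\cite{BNPR26} proved $\BH_m\le Cm^{5/2}(1+\log m)^3$.

These proofs pass from high levels to low levels by freezing random sets of
coordinates, and they lose a power of $m$ twice. First, hypercontractivity costs
a constant factor whenever the level is halved. Second, a restriction of $f$ may
still have degree $m$, and this enters the estimate of its low levels. We keep
the random partitions and the square function over levels of \cite{PT26,Iv26}.
We reduce the first loss to $m^{o(1)}$ by showing that the level can be divided
by any fixed $k$ at a cost that does not depend on $k$. We reduce the second
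loss to $m^{1/4+o(1)}$ by applying the usual $L^2$ identity for random
restrictions to high powers of the functions involved.

Here is the resulting bound.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C_\eps<\infty$ such that
$\BH_m\le C_\eps m^{1/4+\eps}$ for all $m\ge1$.
\end{theorem}

It comes from a sharper inequality, in which the only remaining power of $m$ is
carried by the gradient. Let $D_if=\sum_{S\ni i}\widehat f(S)x^{S\setminus\{i\}}$,
and let $\Inf(f)=\sum_i\|D_if\|_1$ be the total $L^1$ influence.

\begin{theorem}\label{thm:inf}
For every $\eps>0$ there is $C_\eps<\infty$ such that every $f:Q_n\to\mathbb C$
of degree at most $m$ with $\|f\|_\infty\le1$ satisfies
\[
\Bigl(\sum_{|S|\le m}|\widehat f(S)|^{q_m}\Bigr)^{1/q_m}
\le C_\eps m^\eps\Bigl(1+\frac{\Inf(f)}m\Bigr)^{1/2}.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. We have not been able to
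decide whether $\BH_m=m^{o(1)}$, let alone whether $\BH_m$ is bounded. We do
obtain subpolynomial constants when $n\le\exp(m^{o(1)})$, and in all dimensions
when the exponent is slightly increased.

\begin{corollary}\label{cor:sub}
Let $\eps>0$, $\theta>1$ and $1\le m\le n$. Every $f:Q_n\to\mathbb C$ of degree
at most $m$ satisfies
\[
\|\widehat f\|_{\ell_{q_m}}\le C_\eps m^\eps\sqrt{\log(en/m)}\,\|f\|_\infty
\qquad\text{and}\qquad
\|\widehat f\|_{\ell_{q_{\theta m}}}\le C_{\eps,\theta}\,m^\eps\|f\|_\infty.
\]
\end{corollary}

The corollary is deduced in Section~\ref{sec:sub}.

\section{Proof of the main results}\label{sec:proof}

Until Section~\ref{sec:end} we fix $m\ge2$ and a function $f:Q_n\to[-1,1]$ of
degree at most $m$. The proof consists of a recursion over random restrictions
(Proposition~\ref{prop:rec}) and an estimate for the bounded levels at which the
recursion stops (Proposition~\ref{prop:base}). In the recursion, very small
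coefficients are handled by Lemma~\ref{lem:spread} and the others by
Proposition~\ref{prop:entropy}. Both of these rest on Lemma~\ref{lem:key}.

\subsection{Conventions and quoted results}

Logarithms are natural, and $C$ denotes an absolute constant unless we say
otherwise. A function $h$ on a cube is identified with its multi-affine
extension; powers such as $h^{2N}$ are formed on the cube and then extended. For
every $\rho>0$, including $\rho>1$, write
\[
T_\rho h=\sum_S\rho^{|S|}\widehat h(S)x^S,\qquad
\cS_r(h)=\Bigl(\sum_{|S|=r}|\widehat h(S)|^{q_r}\Bigr)^{1/q_r}.
\]
We denote entropy, mutual information and relative entropy by $H$, $I$ and $\KL$,
and the uniform measure by $\unif$. An \emph{$x$-random} subset contains each
point independently with probability $x$. We use the following facts.

\begin{enumerate}
\item[(F1)] Hypercontractivity and the logarithmic Sobolev inequality
\cite[Chapters 9 and 10]{OD14}: $\|T_\rho h\|_t\le\|h\|_s$ if $1<s\le t$ and
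$\rho^2\le(s-1)/(t-1)$, and $\E h^2\log h^2\le2\sum_S|S|\widehat h(S)^2$ if
$\|h\|_2=1$.
\item[(F2)] The Gibbs inequality: $\E_\mu X\le\KL(\mu\|\pi)+\log\E_\pi e^X$.
\item[(F3)] Shearer's inequality in the following form. If $S$ is a random set
and $U_x$ is an independent $x$-random set, then $\phi(x)=H(S\cap U_x\mid U_x)$
has the nonincreasing derivative
$\sum_jH(\one_{j\in S}\mid U_x,\ S\cap U_x\setminus\{j\})$. Thus $\phi$ is
concave and $\phi(x)\ge x\phi(1)$.
\item[(F4)] If $h$ takes values in $[-1,1]$ and $\deg h\le m$, then
$\cS_r(h)\le Cm^{27}$ for all $r\ge1$ \cite[Theorem~1.2]{Iv26}, and
$\Inf(h)\le m^2$ \cite[Theorem~3.3]{FHKL16}.
\end{enumerate}

A \emph{$p$-restriction} is a pair $\omega=(V,y)$, where $V\subseteq[n]$ is
$p$-random and $y$ is a uniform assignment of the other coordinates. Its law is
$\PP_p$, with expectation $\E_p$, and $F_\omega$ is the resulting function on
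$\{-1,1\}^V$. \emph{We always write $d=pm$.} By Parseval's identity, for $z\ge1$,
\begin{equation}\label{eq:restr}
\E_p\sum_{S\subseteq V}z^{|S|}|\widehat{F_\omega}(S)|^2
=\sum_U(1+p(z-1))^{|U|}|\widehat F(U)|^2
\le e^{p(z-1)\deg F}\|F\|_2^2 .
\end{equation}

\subsection{The gradient and a first entropy bound}

Put
\[
\wk(h)=\sup_{\delta>0}\ \delta\sum_i\Pr_x\{|D_ih(x)|>\delta\}.
\]

\begin{lemma}\label{lem:weak}
For $0<p\le1$ and $s\ge1$ we have $\E_p\wk(f_\omega)^s\le C_s(1+d)^s$.
\end{lemma}

\begin{proof}
Let $N\in\{1,2,4,\dots\}$ and $F=e^{\mathrm iNf}$. Expanding the exponential gives
$\|T_\rho F\|_2\le\exp(N\rho^m)$ for $\rho\ge1$. So for $z=1+1/(1+d)$ the middle
term of \eqref{eq:restr} is at most $e^{4N}$. As $|F|=1$, Jensen's inequality
yields $\E_pz^{X_N}\le e^{4N}$, where
\[
X_N=\sum_S|S|\,|\widehat{F_\omega}(S)|^2=\sum_{i\in V}\E_x\sin^2(ND_if_\omega).
\]
Hence $\PP_p\{X_N\ge2(1+d)(4+u)N\}\le e^{-uN}$, and $X=\sup_NX_N/N$ satisfies
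$\E_pX^s\le C_s(1+d)^s$. If $\delta<|v|\le1$, some $N\le1/\delta$ has
$1/2<N|v|\le1$, and then $\sin^2(Nv)>1/5$. Summing over $N\le1/\delta$ gives
$\wk(f_\omega)\le10X$.
\end{proof}

A \emph{$(p,\kappa)$-state} is a random triple $(\omega,S,G)$ with
$G\subseteq S\subseteq V$, $\E|S|\le2d$, and
\begin{equation}\label{eq:dom}
\Pr(\omega,S)\le e^\kappa\,\PP_p(\omega)\widehat{f_\omega}(S)^2 .
\end{equation}
The measure $\PP_p(\omega)\widehat{f_\omega}(S)^2$, which we call \emph{weight},
has total mass at most $1$, so $\kappa\ge0$. Conditioning it on a family of weight
$e^{-\kappa}$ gives \eqref{eq:dom}. Since relative entropy is nonnegative, any
random variable $Y$ satisfies
\begin{equation}\label{eq:lower}
\Pr(\omega,Y)\le e^\kappa\,\PP_p(\omega)c(\omega,Y)
\quad\Longrightarrow\quad H(Y\mid\omega)\ge\E\log(1/c)-\kappa .
\end{equation}

\begin{lemma}\label{lem:coarse}
For $0<\eta\le1$ and $d\ge1/2$, every $(p,\kappa)$-state satisfies
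\[
H(G\mid\omega)\le\kappa\E|G|+d\bigl(\eta\kappa+C_\eta\log(4d)\bigr).
\]
\end{lemma}

\begin{proof}
Let $s=16/\eta$ and $\Xi=(H(G\mid\omega)-\kappa\E|G|)/d$. We first halve $p$. Take
a $\frac12$-random $V'\subseteq V$, put $A=S\cap V'$, and let
$R(y')=\sum_{B\subseteq V\setminus V'}\widehat{f_\omega}(A\cup B)y'^B$. Draw $y'$
with density $R^2/\|R\|_2^2$. With $\omega'=(V',(y,y'))$, the triple
$(\omega',A,G\cap V')$ is a $(p/2,\kappa)$-state.

By (F1), $I(A;y'\mid\omega,V')\le2\E|B|$, where $B$ is drawn from
$\widehat R^2/\|R\|_2^2$. The pair $(\omega,A\cup B)$ satisfies \eqref{eq:dom}, so
\eqref{eq:restr} gives $s\E|B|\le\log\E e^{s|B|}\le\kappa+de^s$. By (F3),
\[
H(G\cap V'\mid\omega')\ge\tfrac12H(G\mid\omega)-\tfrac2s(\kappa+de^s).
\]
Thus $\Xi$ drops by at most $\frac4s(\kappa/d+e^s)$. Repeat this while $d\ge1$. The
total drop is at most $8\kappa/s+C_s\log(4d)$, so it suffices to show that
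$\Xi\le8\kappa/s+C_s$ when $1/2\le d<1$.

In that case put $r=\Pr(\omega)/\PP_p(\omega)$, $\mu_i=\Pr(i\in G\mid\omega)$,
$\nu_i=(D_if_\omega)^2/\|D_if_\omega\|_2^2$ and $a_i=\mu_i\nu_i$. By \eqref{eq:dom},
$\mu_i\le e^\kappa r^{-1}\|D_if_\omega\|_2^2$. Subadditivity of entropy gives
\[
H(G\mid\omega)\le\E\sum_i\mu_i\log\frac e{\mu_i}
=\E|G|+\E\sum_i\mu_i\E_x\nu_i\log\nu_i+\E\sum_i\E_xa_i\log\frac1{a_i}.
\]
By (F1), \eqref{eq:restr} and the inequality $sb\le\kappa+e^{sb-\kappa}$, the
middle term is at most
\[
\frac2s\Bigl(\kappa\E|G|+\E_p\sum_U|U|e^{s|U|}\widehat{f_\omega}(U)^2\Bigr)
\le\frac{4\kappa d}s+C_s .
\]
Next, $a_i\le e^\kappa r^{-1}(D_if_\omega)^2$ implies
$\sum_i\Pr_x\{a_i>\tau\}\le\wk(f_\omega)\sqrt{e^\kappa/(r\tau)}$. Therefore
\[
\sum_i\E_xa_i\one_{a_i\le e^{-u}}
\le\min\Bigl(\sum_i\mu_i,\ 2\wk(f_\omega)r^{-1/2}e^{(\kappa-u)/2}\Bigr).
\]
Integration over $u>0$ bounds the last term by
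$\kappa\E|G|+4\E_p[\wk(f_\omega)r^{1/2}]$. This is at most $\kappa\E|G|+C$, by
Cauchy--Schwarz and Lemma~\ref{lem:weak}.
\end{proof}

\subsection{Polynomials with spread spectrum}

The next lemma couples the spectrum of a polynomial with its values. Part (a) has
the strength of the logarithmic Sobolev inequality. Part (c) replaces the size of
the spectral sample by the size of its intersection with a small set. We write
relative entropy as the energy of a drift, as in the method of F\"ollmer (see
\cite{Le13}), and then multiply the drift by a complex parameter.

\begin{lemma}\label{lem:key}
For every nonzero real function $R$ on a cube there is a Markov kernel
$\pi_R(y\mid B)$, from sets to points, that carries $\widehat R^2/\|R\|_2^2$ to the
measure with density $R^2/\|R\|_2^2$ and has the following properties. Let $B$ have
law $\mu$, let $y$ be drawn from $\pi_R(\cdot\mid B)$, and put
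\[
\Delta=\KL\bigl(\mu\,\big\|\,\widehat R^2/\|R\|_2^2\bigr)<\infty,\qquad
\lambda=\KL(\operatorname{law}(y)\|\unif).
\]
\begin{enumerate}
\item[(a)] $I(B;y)\le\E\KL(\pi_R(\cdot\mid B)\|\unif)\le8(\Delta+\E|B|)$.
\item[(b)] $\E\log R(y)^2\ge\log\|R\|_2^2+\lambda-\Delta$.
\item[(c)] Let $K\ge e^{12}$ be an integer, $N=K^3$ and $\rho^2=1+2/K$. There is a
set of coordinates $Z=Z(y)$ such that $\E|Z|\le128K^8(\Delta+\E|B|)$ and
\[
\lambda\le18\Delta+16\E|B\cap Z|+2\log\frac{\|T_\rho R\|_2^2}{\|R\|_2^2}
+\frac6{\log K}\log\frac{\|T_\rho(R^{2N})\|_2^{1/N}}{\|R\|_2^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Number the coordinates $1,\dots,n$ and assume $\|R\|_2=1$.

\emph{The kernel.} For $0\le j\le n$, let $P_j(y_{\le j},B_{>j})$ be $2^{-j}$ times
the squared coefficient of $x^{B_{>j}}$ in $R(y_{\le j},\cdot)$. This is a
probability measure. The coefficient has the form $a+y_jb$, where $a$ and $b$ are the
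coefficients of $x^{B_{>j}}$ and $x_jx^{B_{>j}}$ in $R(y_{<j},\cdot)$. Hence $P_{j-1}$
and $P_j$ have the same marginal $M_j=2^{1-j}(a^2+b^2)$ on $(y_{<j},B_{>j})$. Put
$\pi(B,y)=\prod_{j=0}^nP_j/\prod_{j=1}^nM_j$, with $0/0=0$.

This law can be generated in two ways. One may draw $B$ from $\widehat R^2$ and then
$y_1,\dots,y_n$, where $y_j$ has conditional mean $w_j=2ab/(a^2+b^2)$; this defines
$\pi_R$. Or one may draw $y$ with density $R^2$ and then, for $j=n,\dots,1$, put $j$
in $B$ with conditional probability $\beta_j=b^2/(a^2+b^2)$. The second description
shows that for every set $Z=Z(y)$,
\[
\E_\pi\Bigl[2^{-|B\cap Z|}\exp\Bigl(\frac12\sum_{j\in Z}\beta_j\Bigr)\Bigr]\le1.
\]
Our pair $(B,y)$ has relative entropy $\Delta$ with respect to $\pi$, and
$w_j^2\le4\beta_j$. So (F2) gives
\begin{equation}\label{eq:energy}
\E\sum_{j\in Z}w_j^2\le8(\Delta+\E|B\cap Z|).
\end{equation}
Let $\kl(v)\in[v^2/2,v^2]$ be the relative entropy of a sign of mean $v$ with respect
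to a uniform sign. The chain rule and \eqref{eq:energy} with $Z=[n]$ give (a). Part (b)
is the data processing inequality $\KL(\operatorname{law}(y)\|R^2\unif)\le\Delta$.

\emph{An analytic family.} Let $v_j=\E[y_j\mid y_{<j}]=\E[w_j\mid y_{<j}]$, so that
$\lambda=\E\sum_j\kl(v_j)$. Put $\delta=1/(4K^4)$ and $Z=\{j:|v_j|>\delta\}$. Jensen's
inequality and \eqref{eq:energy} give the bound on $\E|Z|$, and also
\[
\lambda_Z:=\E\sum_{j\in Z}\kl(v_j)\le8(\Delta+\E|B\cap Z|).
\]
From now on only the law of $y$ matters. We generate $y$ one coordinate at a time,
together with a set $\cD$ disjoint from $Z$. If $j\in Z$, draw $y_j$ with mean $v_j$.
If $j\notin Z$, then with probability $|v_j|$ put $j$ in $\cD$ and set
$y_j=\operatorname{sgn}v_j$, and otherwise draw $y_j$ uniformly. For $z\in\mathbb C$ let
$\xi_j=zy_j$ if $j\in\cD$, and $\xi_j=y_j$ otherwise. Given the past, $\xi_j$ has mean
$zv_j$ if $j\notin Z$. With $F=R^{2N}$, the function
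\[
\psi(z)=\tfrac1N\E\log|F(\xi)|
\]
is subharmonic, and $\psi(1)\ge\lambda-\Delta$ by (b). In the next two steps we may
assume $\psi(z)>-\infty$, so that the quantities $Y_j$ below are positive.

\emph{The circle $|z|=K$.} Let
$Y_j=\E_x|F(\xi_1,\dots,\xi_j,\rho x_{j+1},\dots,\rho x_n)|^2$. There are vectors $a,b$
in a Hilbert space, determined by the past, such that
$Y_{j-1}=\|a\|^2+\rho^2\|b\|^2$ and $Y_j=\|a+\xi_jb\|^2$. As $\delta K^2\le1/K$, the
conditional mean of $Y_j$ is at most
\[
\|a\|^2+2K|v_j|\,\|a\|\|b\|+(1+1/K)\|b\|^2\le(1+Nv_j^2)Y_{j-1}.
\]
Taking logarithms and summing over $j$, we obtain
\begin{equation}\label{eq:circle}
\psi(z)\le\log\|T_\rho F\|_2^{1/N}+\lambda\qquad(|z|=K).
\end{equation}

\emph{The segment $[-\frac14,\frac14]$.} For such $z$, $F(\xi)$ is the mean of $R^{2N}$
at a random vertex $\xi+\zeta$, where the $\zeta_j$ are independent, centered, bounded
by $2$, and zero off $\cD$. By convexity in each coordinate, the $2N$-th moment of
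$R(\xi+\zeta)$ does not decrease when $\zeta_j$ is replaced by $2x_j$ for $j\in\cD$.
Hypercontractivity then gives $F(\xi)^{1/N}\le Y_n$, where now
\[
Y_j=\E_xR(\xi'_1,\dots,\xi'_j,\rho x_{j+1},\dots,\rho x_n)^2,\qquad
\xi'_i=\xi_i+\sqrt{8N}\,x_i\one_{i\in\cD}.
\]
With new vectors $a,b$ we have $Y_{j-1}=\|a\|^2+\rho^2\|b\|^2$ and
$Y_j=\|a+\xi_jb\|^2+8N\one_{j\in\cD}\|b\|^2$. Condition on the past, and put
$Q=Y_j/Y_{j-1}$ and $u=2\langle a,b\rangle/Y_{j-1}\in[-1,1]$.

If $j\in Z$, then $Q\le1+y_ju$, so $\E\log Q\le\kl(v_j)$ by (F2). If $j\notin Z$, then
$\E Q\le1+zv_ju$, because $1+8N\delta=\rho^2$. On the event $j\notin\cD$, which has
probability at least $1/2$, we have $Q=1-\gamma\pm u\le2$ with a uniform sign and a
fixed $\gamma\ge0$. Since $\log Q\le Q-1-\frac14(Q-1)^2\one_{Q\le2}$, it follows that
\[
\E\log Q\le zv_ju-u^2/8\le2z^2v_j^2\le\kl(v_j)/4 .
\]
Summing over $j$ gives
\begin{equation}\label{eq:segment}
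\psi(z)\le\log\|T_\rho R\|_2^2+\lambda_Z+\lambda/4\qquad(-\tfrac14\le z\le\tfrac14).
\end{equation}

The Green function $\log|4z+\sqrt{16z^2-1}|$ of the complement of the segment vanishes
on the segment, is at least $\log K$ on $|z|=K$, and is less than $3$ at $z=1$. The
right sides of \eqref{eq:circle} and \eqref{eq:segment} are nonnegative, so the maximum
principle on the slit disc yields
\[
\lambda-\Delta\le\psi(1)\le\log\|T_\rho R\|_2^2+\lambda_Z+\frac\lambda4
+\frac3{\log K}\Bigl(\log\|T_\rho F\|_2^{1/N}+\lambda\Bigr).
\]
As $\log K\ge12$, this proves (c).
\end{proof}

In the next lemma, hypercontractivity alone would give the constant $3^\ell$. The
second hypothesis is a globalness condition of the kind studied in \cite{KLLM24}.

\begin{lemma}\label{lem:spread}
There is an absolute constant $C$ with the following property. Let $\ell\ge1$ and
$a_0(\ell)\le a\le m$ be integers, and let $\tau\ge100\log m$. Let $R$ take values in
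$[-1,1]$ and have degree at most $m$. Let $g=\sum_{B\in\mathcal B}\widehat R(B)x^B$, where
all sets in $\mathcal B$ have size at most $\ell a$. If
\[
\|g\|_2^2\ge e^{-2\tau a}\qquad\text{and}\qquad
\sum_{B\supseteq U}\widehat g(B)^2\le e^{-\tau a/2}\|g\|_2^2\quad\text{whenever }|U|=a,
\]
then $\|g\|_2\le C\|R\|_{q_a}$.
\end{lemma}

\begin{proof}
Write $q=q_a$; we may assume $\|R\|_q\le\|g\|_2$. We first damp the high levels of $R$.
Let $\theta=\sqrt{q-1}$, so that $\theta^a\ge1/3$. Put $M=3^\ell$ and
$\widetilde R=(1-(1-T_\theta)^M)R$. This operator has norm at most $1$ on $L^2$, and at
most $2^M$ on $L^1$ and $L^\infty$. By the Riesz--Thorin theorem,
$\|\widetilde R\|_q\le2^{M/a}\|R\|_q\le2\|R\|_q$. Its multiplier on level $b$ is at most
$M\theta^b$, so $\|\widetilde R\|_2\le M\|R\|_q$ by (F1). For $b\le\ell a$ the multiplier
is at least $1/2$.

Apply Lemma~\ref{lem:key} to $\widetilde R$, with $\mu=\widehat g^2/\|g\|_2^2$ and
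$K=\lfloor e^{\tau/64}\rfloor\ge m$. For large $a_0$,
\[
\Delta\le\log\bigl(4\|\widetilde R\|_2^2/\|g\|_2^2\bigr)\le\log(4M^2)\le a .
\]
By (F2) and part (b), and since $2/q=1+1/a$,
\[
\log\|\widetilde R\|_q^2\ge\E\log\widetilde R(y)^2-(1+1/a)\lambda
\ge\log(\|g\|_2^2/4)-\lambda/a .
\]
It remains to prove $\lambda\le Ca$. Markov's inequality gives
$\Pr\{|Z|>e^{\tau/4}\}\le256\ell ae^{-\tau/8}$. If $B$ and $y$ were independent, the event
$\{|Z|\le e^{\tau/4},\ |B\cap Z|\ge a\}$ would have probability at most $e^{-\tau a/4}$, by
a union bound over $U\subseteq Z$. Since $I(B;y)\le16\ell a$, (F2) bounds its true
probability by $4(16\ell a+1)/(\tau a)$. For large $a_0$ both probabilities are at most
$1/(2\ell)$, so $\E|B\cap Z|\le2a$. Finally $\rho^{2m}\le e^2$, and therefore
\[
\|T_\rho\widetilde R\|_2^2\le e^2\|\widetilde R\|_2^2,\qquad
\|T_\rho(\widetilde R^{2N})\|_2^{1/N}\le e^24^M,\qquad
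\|\widetilde R\|_2^2\ge\tfrac14e^{-2\tau a}.
\]
As $\log K\ge\tau/100$ and $M\le a$, part (c) gives $\lambda\le Ca$.
\end{proof}

\subsection{A sharper entropy bound}

When $\kappa=O(\log m)$, the coefficient of the logarithm in Lemma~\ref{lem:coarse} can be
made arbitrarily small. We freeze the coordinates that are likely to lie in $S$ first,
while their cost can still be shared among many blocks, and use Lemma~\ref{lem:key}(c)
for the others. The set $G$ records the elements of $S$ that have never been likely.
Repeated random partitions were used to study Fourier entropy in \cite{KKLMS}.

\begin{proposition}\label{prop:entropy}
Let $0<\eps\le1\le L$, $m\ge m_0(\eps,L)$ and $d\ge1$. Every $(p,\kappa)$-state with
$\kappa\le L\log m$ satisfies
\[
H(S\mid\omega)\le\kappa\E|S|+\eps d\log m .
\]
\end{proposition}

\begin{proof}
Put $K=\lceil m^{\eps/100}\rceil$ and $\Lambda=16\log K$. Let $k\ge4$ be an even integer,
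chosen at the end in terms of $\eps$ and $L$, and assume $\log K\ge k^2$. Constants $C'$
may depend on $\eps$ and $L$, but not on $k$. Given a state with $d\ge k(\kappa+1)$, we
construct a $(p/k,\kappa)$-state.

\emph{Step 1: the construction.} Let $\chi=(V_1,\dots,V_k)$ be a uniformly random coloring
of $V$. Put $S_i=S\cap V_i$ and $J=V_3\cup\dots\cup V_k$. For $j\in V\setminus V_1$ let
$\pi_j=\Pr(j\in S\mid\omega,V_1,S_1)$, and let $\cH=\{j:\pi_j\ge e^{-\Lambda}\}$.

To \emph{freeze} a set $X$ of free coordinates means the following. Let $A$ be the part of
$S$ on the coordinates that will remain free. Substitute in $f$ the partial assignment
made so far, and let $R$ be the coefficient of $x^A$, regarded as a function on
$\{-1,1\}^X$. Draw the values on $X$ from $\pi_R(\cdot\mid S\cap X)$. We freeze
\[
X_1=J\cap\cH,\qquad X_2=J\setminus\cH,\qquad X_3=V_1
\]
in this order, obtaining values $y^1,y^2,y^3$ and a restriction $\omega'$ with free set
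$V_2$. Put $S'=S_2$ and $G'=(G\cap V_2)\setminus\cH$.

Define a reference measure by running the same procedure from the weight
$\PP_p(\omega)\widehat{f_\omega}(S)^2$, with the same map $(\omega,V_1,S_1)\mapsto\cH$
(extended arbitrarily). Ignoring $G$, the true law is at most $e^\kappa$ times the
reference measure. Hence
\begin{equation}\label{eq:ref}
\E\log Y\le\kappa+\log\E_{\rm ref}Y\qquad(Y\ge0).
\end{equation}
At each freezing, $X$ and $R$ are determined by the \emph{data} $\omega$, $\chi$, $A$ and the
partial assignment. Suppose $b$ coordinates of $V$ have been frozen. By the defining
property of $\pi_R$ and induction, the reference mass of given data together with
$S\cap X=B$ is $\PP_p(\omega)\Pr(\chi\mid V)2^{-b}\widehat R(B)^2$. In the same way, the
reference mass of $(\omega',S')$ is $\PP_{p/k}(\omega')\widehat{f_{\omega'}}(S')^2$. So
$(\omega',S',G')$ is a $(p/k,\kappa)$-state.

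We apply Lemma~\ref{lem:key} conditionally on the data. The chain rule gives
$\E\Delta\le\kappa\le d/k$. By part (a), given all earlier variables,
\begin{equation}\label{eq:costs}
\text{$y^1,y^2,y^3$ have mean relative entropy at most $Cd$, $Cd$, $Cd/k$
with respect to $\unif$.}
\end{equation}

Let $\phi(x)=H(S\cap U_x\mid\omega,U_x)$ as in (F3), and let
$\sigma=\phi(1/k)-\phi(1)/k\ge0$. By \eqref{eq:costs},
\begin{equation}\label{eq:Sstep}
H(S'\mid\omega')\ge\tfrac1kH(S\mid\omega)+\sigma-Cd .
\end{equation}

\emph{Step 2: the second freezing is cheap.} In this step $A=S_1\cup S_2$, and $R$,
$\lambda$, $Z$ refer to the freezing of $X_2$. We claim that
\begin{equation}\label{eq:cheap}
\E\lambda\le C\sigma/k+C'd/k .
\end{equation}
We estimate the terms of Lemma~\ref{lem:key}(c) in turn.

Condition on $\mathcal C=(\omega,\chi,A,y^1,y^2)$, which determines $Z\subseteq J\setminus\cH$.
Apply (F2) to $\frac\Lambda2|S\cap Z|$, comparing $S\cap J$ with the product measure that has
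marginals $\pi_j$. This gives
\[
\tfrac\Lambda2\E|S\cap Z|\le(1-\tfrac2k)\phi'(\tfrac1k)-H(S\cap J\mid\mathcal C)
+e^{-\Lambda/2}\E|Z| .
\]
Here $\phi'(1/k)\le k\phi(1/k)$ and $e^{-\Lambda/2}\E|Z|\le Cd$. By \eqref{eq:costs} and
concavity, $H(S\cap J\mid\mathcal C)\ge\phi(1)-2\phi(1/k)-Cd$. Thus
$\E|S\cap Z|\le2(k\sigma+Cd)/\Lambda$.

By \eqref{eq:ref} and \eqref{eq:restr},
\[
\E\log\frac{\|T_\rho R\|_2^2}{\|R\|_2^2}\le\kappa+\log\E_{\rm ref}\rho^{2|S|}
\le\kappa+\frac{2d}K .
\]
Also $\Pr(\omega,\chi,A,y^1)\le e^\kappa\PP_p(\omega)\Pr(\chi\mid V)2^{-|X_1|}\|R\|_2^2$. Take
logarithms and drop two nonnegative relative entropies to get
\[
\E\log\frac1{\|R\|_2^2}\le\kappa+H(A\mid\omega,\chi)\le\kappa+2\sigma+\frac2k\phi(1)
\le2\sigma+\frac{C'd\log m}k .
\]
The last inequality uses Lemma~\ref{lem:coarse} with $G=S$.

Finally, fix $V_1,V_2$ and $A$, and let $\mathsf R_A$ be the coefficient of $x^A$ in $f$, as a
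function of all coordinates outside $V_1\cup V_2$. Then $\deg\mathsf R_A\le m$ and
$\sum_A\mathsf R_A^2\le1$. Under $\PP_p(\omega)\Pr(\chi\mid V)$, given $V_1$ and $V_2$, the pair
$(J,y)$ is a $p'$-restriction with $p'\le p$. Moreover $\|R\|_2\le1$, and whatever $X_1$ is,
the mean of $\|T_\rho(R^{2N})\|_2^2$ over uniform $y^1$ is at most
$\|T_\rho((\mathsf R_A^{2N})_{(J,y)})\|_2^2$. So \eqref{eq:restr}, applied to $\mathsf R_A^{2N}$,
gives
\[
\E_{\rm ref}\|T_\rho(R^{2N})\|_2^2
\le e^{4Nd/K}\,\E_{V_1,V_2}\sum_A\|\mathsf R_A^{2N}\|_2^2\le e^{4Nd/K}.
\]
Hence $\E\log\|T_\rho(R^{2N})\|_2^{1/N}\le\kappa+2d/K$. Since $\kappa\le d/k$, $\log K\ge k^2$ and
$\log m\le C'\log K$, these four estimates prove \eqref{eq:cheap}.

\emph{Step 3: the entropy of $G'$.} Revealing $y^3$ costs at most $Cd/k$. Given
$(\omega,\chi,S_1,y^1)$, revealing $y^2$ lowers the entropy of $G'$ by at most
$\E\lambda+H(G'\mid S_2)\le\E\lambda+2d/k$. So
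\[
H(G'\mid\omega')\ge H(G'\mid\omega,\chi,S_1,y^1)-\E\lambda-Cd/k .
\]
Let $U=V_2\cup\dots\cup V_{k/2+1}$. The draw of $y^1$ uses $\chi$ only through $V_1$ and
$V_2\cap\cH$. Hence, given $(\omega,V_1,S_1,U,V_2\cap\cH,y^1)$, the rest of the coloring is
independent of $G$, and $V_2\setminus\cH$ is a $\frac2k$-random subset of $U\setminus\cH$. By
(F3), and then \eqref{eq:costs},
\[
H(G'\mid\omega,\chi,S_1,y^1)
\ge\tfrac2k\Bigl(H\bigl((G\cap U)\setminus\cH\mid\omega,\chi,S_1\bigr)-Cd\Bigr).
\]
Next, (F2) and the bound $e^{-\Lambda}\E|\cH|\le\E|S|$ give
\[
H(G\cap U\cap\cH\mid\omega,\chi,S_1)\le\Lambda\E|G\cap U\cap\cH|+2d
=\tfrac k2\Lambda\E|G\cap V_2\cap\cH|+2d .
\]
The concave function $\phi_0(x)=\phi(x)-x\phi(1)$ vanishes at $0$ and $1$, so
\[
I(S\cap U;S_1\mid\omega,\chi)=\sigma+\phi_0(\tfrac12)-\phi_0(\tfrac12+\tfrac1k)
\le\sigma+\tfrac2k\phi_0(\tfrac12)\le2\sigma .
\]
As $H(G\cap U\mid S\cap U)\le2d$, it follows from (F3) that
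\[
H(G\cap U\mid\omega,\chi,S_1)\ge\tfrac12H(G\mid\omega)-2\sigma-2d .
\]
Combine these inequalities with \eqref{eq:cheap} and with the identity
$\E|S'\setminus G'|=\frac1k\E|S\setminus G|+\E|G\cap V_2\cap\cH|$. For an absolute constant $C_0$,
the result is
\begin{equation}\label{eq:Gstep}
H(G'\mid\omega')+\Lambda\E|S'\setminus G'|
\ge\tfrac1k\bigl(H(G\mid\omega)+\Lambda\E|S\setminus G|-C_0\sigma-C'd\bigr).
\end{equation}

\emph{Step 4: iteration.} Add $C_0/k$ times \eqref{eq:Sstep} to \eqref{eq:Gstep}. The terms in
$\sigma$ cancel, so one round lowers
\[
\Theta=\frac1d\Bigl(H(G\mid\omega)+\Lambda\E|S\setminus G|+\frac{C_0}kH(S\mid\omega)\Bigr)
\]
by at most $C'$. Start from $G=S$, and repeat until $1\le d<k(\kappa+1)$. There are at most
$\log m/\log k$ rounds, and $\E|S|/d$ never changes. Apply Lemma~\ref{lem:coarse}, with
$\eta=\eps/(4L)$, to both $G$ and $S$ in the final state. For the initial state this gives
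\[
\frac{H(S\mid\omega)-\kappa\E|S|}d
\le\frac\eps4\log m+C'\log\bigl(4k(\kappa+1)\bigr)+2\Lambda+C'\frac{\log m}{\log k}.
\]
Choose $k$ with $C'/\log k\le\eps/4$. For large $m$ we have $2\Lambda\le\frac\eps3\log m$, and the
right side is at most $\eps\log m$.
\end{proof}

\subsection{The recursion}

Fix $0<\alpha<1/4$, and put
\[
\cW(d)=\{r\in\mathbb Z:2\alpha d-d^{2/3}\le r\le d+d^{2/3}\},\qquad
\mathsf E(p)=\E_p\sum_{r\in\cW(pm)}\cS_r(f_\omega)^2 .
\]
We use these windows only for $d$ so large that $\cW(d)\subseteq[\alpha d,2d]$.

\begin{proposition}\label{prop:rec}
There is an absolute constant $C_1$ such that, for every integer $k\ge2$ and every $0<\eps\le1$,
\[
\mathsf E(p)\le C_1\mathsf E(p/k)+m^\eps\qquad\text{whenever }d\ge d_0(\alpha,k,\eps).
\]
\end{proposition}

\begin{proof}
Let $\eta=\alpha/(8k)$. We take $L\ge100$ large in terms of $\eta$, and then $d_0$ large; this also
makes $m$ large. Write $c_S=\widehat{f_\omega}(S)$, and consider only sets with $c_S\ne0$ and
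$|S|\in\cW(d)$. The \emph{type} of $S$ is $t=\lfloor\log(c_S^{-2})/(|S|+1)\rfloor$, so
$|c_S|^{q_{|S|}}\le e^{t+1}c_S^2$.

Let $\chi=(V_1,\dots,V_k)$ be a uniformly random coloring of $V$. Call a set $U$ \emph{$t$-heavy} if
the sum of $c_S^2$ over the sets $S\supseteq U$ of type $t$ exceeds $e^{-t|U|+\eta td}$. Call a set
of type $t$ \emph{regular} if $t>L\log m$ and it contains no $t$-heavy set. For $A\subseteq V_i$,
call $(i,A)$ \emph{$t$-light} if the sum of $c_S^2$ over the regular $S$ of type $t$ with
$S\cap V_i=A$ is less than $e^{-t|A|-\eta td}$. Finally, a set $S$ of type $t$ is \emph{good} if it
is regular and no $(i,S\cap V_i)$ is $t$-light; otherwise it is \emph{bad}.

\emph{Step 1: bad sets.} Let $t\le L\log m$, and let the sets of type $t$ have weight $e^{-\kappa}$.
Conditioning on them gives a state with $H(S\mid\omega)\ge t\E|S|+t-\kappa$, by \eqref{eq:lower}. If
$\kappa\le t$, Proposition~\ref{prop:entropy} with parameter $\alpha\eps/4$ yields
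$t-\kappa\le\frac\eps4\log m$. So the weight is at most $m^{\eps/4}e^{-t}$ in every case.

Now let $t>L\log m$. Consider two families of triples $(\omega,\chi,S)$ with $S$ of type $t$: those
with $S$ irregular, and those with $S$ regular and bad. Suppose one of them has weight $e^{-\kappa}$,
averaged over $\chi$, with $\kappa\le(1+\eta/8)t$. Condition on that family. We claim that
$G\subseteq S$ can be chosen so that
\begin{equation}\label{eq:excess}
H(G\mid\omega)\ge t\E|G|+\eta td-\kappa-d\log4-\log k .
\end{equation}
For the first family choose a $t$-heavy $U\subseteq S$ and let $G=S\setminus U$. Each $S$ has at most
$4^d$ subsets, so $\sum_{U\ t\text{-heavy}}e^{-t|U|+\eta td}\le4^d$. By (F2),
$H(U\mid\omega)\le t\E|U|-\eta td+d\log4$. Subtract this from $H(S\mid\omega)\ge t\E|S|-\kappa$. For
the second family let $G=S\cap V_i$ with $(i,G)$ being $t$-light. Then \eqref{eq:lower}, with
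$(\omega,\chi)$ in place of $\omega$, gives $H(i,G\mid\omega,\chi)\ge t\E|G|+\eta td-\kappa$. This
proves \eqref{eq:excess}.

On the other hand, Lemma~\ref{lem:coarse} with parameter $\eta/8$ gives
\[
H(G\mid\omega)\le t\E|G|+\eta td/2+C_\eta d\log m .
\]
For large $L$ and $d_0$ this contradicts \eqref{eq:excess}. So the bad sets of type $t$ have weight
at most $2e^{-(1+\eta/8)t}$. Summing over all types, we get
$\E_p\E_\chi\sum_{S\text{ bad}}|c_S|^{q_{|S|}}\le m^{\eps/3}$. By (F4),
$\cS_r(f_\omega)^{2-q_r}\le m^{\eps/3}$ for $r\in\cW(d)$. Writing $c_r^{\rm bad}$ for the bad
coefficients on level $r$, we conclude that
\begin{equation}\label{eq:bad}
\E_p\E_\chi\sum_r\|c_r^{\rm bad}\|_{q_r}^2\le m^{2\eps/3}.
\end{equation}

\emph{Step 2: rows of good sets.} Let $A\subseteq V_i$ with $a=|A|\in\cW(d/k)$, so that
$a\ge8\eta d$. Let $R_A$ be the coefficient of $x^A$ in $f_\omega$, as a function of the coordinates
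$y'$ in $V\setminus V_i$. Let $g_A$ be the part of $R_A$ coming from those regular sets $S$ with
$S\cap V_i=A$ whose type $t$ is such that $(i,A)$ is not $t$-light. Every good $S$ with
$S\cap V_i=A$ is among them.

Suppose $g_A\ne0$, and let $\tau$ be the least type occurring in it. Then
$\|g_A\|_2^2\ge e^{-\tau(a+\eta d)}$. By regularity, for $U\subseteq V\setminus V_i$ with $|U|=a$,
\[
\sum_{B\supseteq U}\widehat{g_A}(B)^2\le\sum_{t\ge\tau}e^{-t(2a-\eta d)}
\le2e^{-3\tau a/4}\|g_A\|_2^2 .
\]
Lemma~\ref{lem:spread}, with $\ell=\lceil2k/\alpha\rceil$, gives $\|g_A\|_2\le C\|R_A\|_{q_a}$. Hence
\begin{equation}\label{eq:rows}
\Bigl(\sum_{A\subseteq V_i,\ |A|=a}\|g_A\|_2^{q_a}\Bigr)^{2/q_a}
\le C\,\E_{y'}\cS_a\bigl(f_{(V_i,(y,y'))}\bigr)^2 .
\end{equation}

\emph{Step 3: summation.} Call $S$ \emph{balanced} if each $a_i=|S\cap V_i|$ lies in $\cW(d/k)$ and
is at most $2|S|/k$. For large $d_0$ this holds as soon as
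$|a_i-|S|/k|\le(k^{-2/3}-k^{-1})d^{2/3}$ for all $i$, which has probability at least $1/2$ by
Chebyshev's inequality. Let $c'_r$ denote the good balanced coefficients on level $r$. Since
$1\le q_r\le2$,
\begin{equation}\label{eq:capture}
\cS_r(f_\omega)^2\le8\,\E_\chi\bigl(\|c'_r\|_{q_r}^2+\|c_r^{\rm bad}\|_{q_r}^2\bigr).
\end{equation}

Split $c'_r$ into blocks $c'_{\mathbf a}$ according to $\mathbf a=(a_1,\dots,a_k)$. In one block, let
$n_i(A)$ be the $\ell_2$ norm of the entries with $S\cap V_i=A$, and let
$X_{i,\mathbf a}=\|n_i\|_{q_{a_i}}$. Blei's inequality \cite{Bl01} states that
$\|c'_{\mathbf a}\|_{q_r}\le\prod_iX_{i,\mathbf a}^{a_i/r}$. It follows by applying H\"older's
inequality to the identity
\[
|c_S|^{q_r}=\Bigl(\prod_in_i(S\cap V_i)^{q_{a_i}}\Bigr)^{1/(r+1)}
\prod_i\Bigl(c_S^2\,n_i(S\cap V_i)^{q_{a_i}-2}\Bigr)^{a_i/(r+1)} .
\]
Level $r$ has at most $(r+1)^k$ blocks, and $(r+1)^{k/r}\le2$. With the inequality of arithmetic and
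geometric means, this gives
\[
\sum_r\|c'_r\|_{q_r}^2\le2\sum_r\sum_{a_1+\dots+a_k=r}\|c'_{\mathbf a}\|_{q_r}^2
\le\frac4k\sum_{i=1}^k\ \sum_{a\in\cW(d/k)}\ \sum_{\mathbf a:\,a_i=a}X_{i,\mathbf a}^2 .
\]
By Minkowski's inequality, the innermost sum is at most the left side of \eqref{eq:rows}. Each
$(V_i,(y,y'))$ is a $p/k$-restriction, so the last display has mean at most $C\mathsf E(p/k)$. Now
use \eqref{eq:bad} and \eqref{eq:capture}.
\end{proof}

\subsection{Bounded levels}

\begin{proposition}\label{prop:base}
Let $r\ge2$, $0<\eps\le1$ and $d\le d_0$. Then
\[
\E_p\cS_r(f_\omega)^{q_r}\le C_{r,\eps,d_0}\,m^{3\eps}\bigl(1+\Inf(f)/m\bigr).
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $r$, $\eps$ and $d_0$. Write $q=q_r\ge4/3$, $h=f_\omega$ and
$D_{ij}=D_iD_j$. For an array $a$ on a measure space $(\Omega,\mathfrak m)$ we use the Lorentz
quasi-norm
\[
\|a\|_{s,q}^q=\sum_{l\in\mathbb Z}\bigl(2^l\,\mathfrak m\{|a|>2^l\}^{1/s}\bigr)^q .
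\]
Coordinates and unordered pairs of coordinates carry counting measure, and random variables carry
their laws. For a sequence with decreasing rearrangement $a^*$, this quasi-norm is equivalent to the
$\ell_q$ norm of $(2^{l/s}a^*_{2^l})_{l\ge0}$. The sublinear map
$a\mapsto\E[|a|^{6/5}\mid\mathcal F]^{5/6}$ is a contraction on $L^{6/5}$ and $L^\infty$. So it is
bounded for $\|\cdot\|_{4/3,q}$, by the Marcinkiewicz interpolation theorem for Lorentz spaces.

\emph{Step 1: from level $r$ to second derivatives.} Let
$\varrho_{ij}^2=\sum_{|S|=r,\ S\ni i,j}\widehat h(S)^2$. Rank the pairs in order of decreasing
$\varrho$, and assign each $r$-set to its last pair. The sets assigned to ranks in $[2^l,2^{l+1})$ are
cliques of a graph with fewer than $2^{l+1}$ edges, so there are at most $2^{(l+2)r/2}$ of them.
Their squared coefficients sum to at most $2^l(\varrho^*_{2^l})^2$. By H\"older's inequality they
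contribute at most $2(2^{3l/4}\varrho^*_{2^l})^q$ to $\cS_r(h)^q$. Thus
$\cS_r(h)\le C\|\varrho\|_{4/3,q}$.

Let $J\subseteq V$ be $s$-random, let $E_J$ average over the coordinates in $J$, and put
\[
\cM(s)=\bigl\|(D_{ij}E_Jh(x))_{ij,J,x}\bigr\|_{4/3,q}.
\]
The mean of $E_Jh$ over $J$ is $T_{1-s}h$. For $s\le1/2$, (F1) gives
$\varrho_{ij}\le C\|D_{ij}T_{1-s}h\|_{6/5}$, and hence
\begin{equation}\label{eq:toM}
\cS_r(h)\le C\cM(s)\qquad(0\le s\le\tfrac12).
\end{equation}

\emph{Step 2: truncation.} Let $u$ be a real function on a cube and let $0<\gamma<1$. We claim that
\begin{equation}\label{eq:trunc}
|\widehat u(\{i,j\})|\le b_{ij}+(2\gamma)^{1/6}\|D_{ij}u\|_{6/5},\quad\text{where}\quad
\|b\|_{4/3,q}^q\le C\gamma^{-q}\wk(u)^{q-1}\Inf(u).
\end{equation}
Let $\tau_i\ge0$ be least such that $\Pr\{|D_iu|>\tau_i\}\le\gamma$, and number the coordinates so
that $\tau_1\ge\tau_2\ge\cdots$. Comparing distribution functions gives
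\[
\|\tau\|_{1,q}^q\le\gamma^{-q}\|(D_iu(x))_{i,x}\|_{1,q}^q\le2\gamma^{-q}\wk(u)^{q-1}\Inf(u).
\]
Let $\varphi_i$ be $D_iu$ truncated to $[-\tau_i,\tau_i]$, and put $b_{ij}=|\widehat{\varphi_i}(\{j\})|$
for $j<i$. The function $D_j(D_iu-\varphi_i)$ is bounded in absolute value by $|D_{ij}u|$ and vanishes
off a set of measure $2\gamma$. H\"older's inequality gives the first part of \eqref{eq:trunc}.

The second part is a Lorentz form of Littlewood's inequality (compare \cite{Fo87}). We have
$\sum_jb_{ij}^2\le\tau_i^2$, and fewer than $4^l/2$ pairs have $j<i<2^l$. So
$\frac124^l(b^*_{4^l})^2\le\sum_{i\ge2^l}\tau_i^2$, which implies
\[
4^{3l/4}b^*_{4^l}\le\sqrt2\sum_{l'\ge l}2^{-(l'-l)/2}\,2^{l'}\tau_{2^{l'}} .
\]
Young's inequality gives $\|b\|_{4/3,q}\le C\|\tau\|_{1,q}$, proving \eqref{eq:trunc}.

\emph{Step 3: absorbing the error.} Let $\gamma=m^{-\eps}$, $M=\lceil162/\eps\rceil$ and
$\theta=1/(2M+2)$. Put $s_l=1-(1-\theta)^l$, so that $s_{M+1}\le1/2$. Let $J$ and $X$ be independent
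subsets of $V$, respectively $s_l$-random and $\theta$-random. Let $u$ be obtained from $E_Jh$ by fixing
the coordinates outside $X$ uniformly at random.

For $i,j\in X$, the coefficient $\widehat u(\{i,j\})$ is the value of
$D_{ij}E_{J\cup(X\setminus\{i,j\})}h$ at a uniform point. So the distribution function of the array
$(\widehat u(\{i,j\}))$ is $\theta^2/(1-\theta)^2$ times that of the array defining $\cM(s_{l+1})$. For
$l=0$, the bound $\cS_2(u)\le Cm^{27}$ now gives $\cM(s_1)\le Cm^{27}$. For $1\le l\le M$, we use
\eqref{eq:trunc}, with Jensen's inequality for the first term and the interpolation bound for the
second:
\[
\cM(s_{l+1})^q\le C\gamma^{-q}\,\E\bigl[\wk(u)^{q-1}\Inf(u)\bigm|\omega\bigr]
+C\gamma^{q/6}\cM(s_l)^q .
\]
Now average over $\omega$. Given $J$ alone, $u$ is a $p'$-restriction of $E_Jf$ with $p'\le p$. Hence
$\E\Inf(u)\le p\Inf(f)$, and all moments of $\wk(u)$ are bounded, by Lemma~\ref{lem:weak}. Split
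according to whether $\wk(u)\le m^\eps$, using $\Inf(u)\le m^2$ when it is not. This gives
$\E[\wk(u)^{q-1}\Inf(u)]\le m^\eps p\Inf(f)+C$. Since $\gamma^{M/6}\le m^{-27}$, iteration yields
\[
\E_p\cM(s_{M+1})^q\le Cm^{3\eps}\bigl(1+p\Inf(f)\bigr).
\]
The proposition follows from \eqref{eq:toM} and $p\le d_0/m$.
\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:inf}]
By taking real and imaginary parts, we may assume that $f$ has values in $[-1,1]$. Fix
$0<\eps\le1$. By (F4) we may assume that $m$ is large. Take $\alpha=\eps/100$, choose $k\ge2$ with
$C_1\le k^\eps$, and enlarge $d_0$ so that $\alpha d_0/k\ge54/\eps$. Constants below depend on $\eps$.

Apply Proposition~\ref{prop:rec} at $p=1,1/k,1/k^2,\dots$, stopping when $d_0/k\le pm<d_0$. There are
at most $\log m/\log k$ steps, so
\[
\mathsf E(1)\le m^\eps\bigl(\mathsf E(p)+m^\eps\log_2m\bigr).
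\]
The final window has boundedly many levels. On each of them,
$\cS_r(f_\omega)^2\le Cm^\eps\cS_r(f_\omega)^{q_r}$ by (F4). Proposition~\ref{prop:base} therefore gives
\[
\sum_{2\alpha m\le r\le m}\cS_r(f)^2\le\mathsf E(1)\le Cm^{5\eps}\bigl(1+\Inf(f)/m\bigr).
\]
For these $r$, distinguishing whether or not $\cS_r(f)\le1/m$, we have
\[
\sum_{|S|=r}|\widehat f(S)|^{q_m}\le\cS_r(f)^{q_r}\le\frac1m+2\cS_r(f)^2 .
\]
For the lower levels put $r_0=\lceil2\alpha m\rceil$. By (F4),
$\sum_{|S|\le r_0}|\widehat f(S)|^{q_{r_0}}\le Cm^{55}$. Interpolating with Parseval's identity gives
\[
\sum_{|S|\le r_0}|\widehat f(S)|^{q_m}\le(Cm^{55})^{(r_0+1)/(m+1)}\le Cm^{2\eps}.
\]
Altogether, $\sum_S|\widehat f(S)|^{q_m}\le Cm^{5\eps}(1+\Inf(f)/m)$. The right side is at most
$Cm^6$, so its powers $1/q_m$ and $1/2$ are comparable. As $\eps$ is arbitrary,
Theorem~\ref{thm:inf} follows.

To obtain Theorem~\ref{thm:main}, let $\rho=1-1/(2m)$. We use the standard Bernstein argument (compare
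\cite[Proposition~3.2]{FHKL16}). For $x,\sigma\in Q_n$, the curve
$t\mapsto\rho x\cos t+\sqrt{1-\rho^2}\,\sigma\sin t$ stays in $[-1,1]^n$. Along it, $f$ is a
trigonometric polynomial of degree at most $m$ bounded by $1$, so its derivative at $t=0$ is at most
$m$. Choosing the signs $\sigma$ optimally, we find
\[
\sum_i|D_if(\rho x)|\le\frac m{\sqrt{1-\rho^2}}\le\sqrt2\,m^{3/2}.
\]
Thus $\Inf(T_\rho f)\le\sqrt2\,m^{3/2}$. Also $\|T_\rho f\|_\infty\le1$ and $\rho^m\ge1/2$.
Theorem~\ref{thm:inf}, applied to $T_\rho f$, gives $\BH_m\le C_\eps m^{1/4+\eps}$.
\end{proof}

\begin{remark}
The exponent $1/4$ arises in one place. By Lemma~\ref{lem:weak}, the derivatives of any one dyadic size
contribute only $O(m)$ to $\Inf(T_\rho f)$. There may be many sizes, however, and our dimension-free
bound for their total contribution is $O(m^{3/2})$. The square root of the ratio is $m^{1/4}$. Every
other step costs $m^{o(1)}$.
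\end{remark}

\section{Application to subpolynomial bounds}\label{sec:sub}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
We may again assume that $f$ has values in $[-1,1]$, that $\eps\le1$, and that $m$ is large.
Lemma~\ref{lem:weak} with $p=1$ gives
\[
\Inf(f)\le\int_0^1\min\Bigl(n,\frac{Cm}\delta\Bigr)\,d\delta\le Cm\log(en/m),
\]
so the first estimate follows from Theorem~\ref{thm:inf}.

For the second, put $\beta=2/(\theta+1)<1$ and $L=1/(1-\beta)$. Let $W(t)$ be the sum of
$\widehat f(S)^2$ over the sets with $\widehat f(S)^2\le e^{-t(m+1)}$. Theorem~\ref{thm:main} gives
$W(t)\le Cme^{-t}$ for every $t\ge0$. If $W(t)=e^{-\kappa}$ with $\kappa\le t\le L\log m$, then
\eqref{eq:lower} and Proposition~\ref{prop:entropy}, with $p=1$, give
\[
t(m+1)-\kappa\le\kappa m+\eps m\log m .
\]
Hence $W(t)\le m^\eps e^{-t}$ for $t\le L\log m$. Since $(m+1)/(\theta m+1)\le\beta$,
\[
\sum_S|\widehat f(S)|^{q_{\theta m}}\le\sum_{t=0}^\infty e^{\beta(t+1)}W(t)
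\le C_\theta\bigl(m^\eps+m\cdot m^{-(1-\beta)L}\bigr)\le2C_\theta m^\eps .\qedhere
\]
\end{proof}

\end{document}
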